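# Convex lattice sets in the plane can be reconstructed from their X-rays in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm that reconstructs a convex lattice set, or a convex polyomino, from its row and column sums. This settles a problem that appears at the end of Chrobak and Dürr's 1999 paper and has remained open since. The algorithm works for any two or more lattice directions, and it also counts all solutions. In contrast, we prove that the problem is NP-complete in dimension three.

## 1. Introduction

A finite set $S\subset\mathbb Z^2$ is a *convex lattice set* if $S=\mathbb Z^2\cap\operatorname{conv}S$. The same definition applies in $\mathbb Z^3$. The *X-ray* of $S$ in a direction $d$ gives the number of points of $S$ on each line parallel to $d$.

An instance of the reconstruction problem consists of a set $D$ of $k$ pairwise nonparallel lattice directions and a nonnegative integer $h(\ell)$ for each line $\ell$ parallel to one of them. The input lists the finitely many lines with $h(\ell)>0$. A *solution* is a convex lattice set $S$ with $|S\cap\ell|=h(\ell)$ for all $\ell$.

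### Previous results

Arbitrary lattice sets can be reconstructed from two X-rays in polynomial time, and the problem is NP-complete for three or more [8]. Barcucci, Del Lungo, Nivat and Pinzani [2] gave a polynomial algorithm for *hv-convex polyominoes*, the 4-connected sets whose rows and columns are intervals. Chrobak and Dürr [4] gave a faster one.

Chrobak and Dürr closed by asking how fast one can reconstruct *convex* polyominoes, those whose convex hull contains no further whole cell. These are exactly the 4-connected convex lattice sets, because $p+[0,1]^2\subseteq\operatorname{conv}S+[0,1]^2$ if and only if $p\in\operatorname{conv}S$.

The strongest earlier results on convex lattice sets are the following.

- Gardner and Gritzmann [7] proved that convex lattice sets are determined, among all such sets, by their X-rays in any seven pairwise nonparallel lattice directions. Certain sets of four directions also suffice. Two or three never do.
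- Brunetti and Daurat [3] gave a polynomial reconstruction algorithm for sets of directions that guarantee uniqueness.
- Gerard [10] gave a polynomial algorithm for one X-ray. For row and column sums in an $m\times n$ grid, he gave an $O(m^7n^7)$ algorithm for the subclass of *fat* sets, defined by the relative position of their extreme points.

The general two-direction problem is stated as open in [10]. See [5] for work on the polyomino version.

### New results

A *solution graph* is an acyclic digraph with designated start and end vertices whose arcs are labelled by point sets. The labels along each start–end path must be disjoint, and taking their union must be a bijection from these paths to the solutions.

Given a solution graph, standard dynamic programming decides existence and uniqueness, counts the solutions, finds one of maximum weight for given point weights, and samples one uniformly.

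**Theorem 1.** *There is a polynomial-time algorithm that, given $k\ge2$ lattice directions and X-ray data, constructs a solution graph for the convex lattice sets in $\mathbb Z^2$ with these X-rays. The directions and their number are part of the input.*

**Theorem 2.** *For row and column sums in an $m\times n$ grid, a solution graph for the convex lattice sets, or for the convex polyominoes, can be constructed with $O((mn)^{13}\log(mn))$ arithmetic operations.*

The main argument does not use the lattice. For a finite set $G$, call $S\subseteq G$ *convex in $G$* if $S=G\cap\operatorname{conv}S$.

**Theorem 3.** *Fix $k\ge1$. Given $N$ points $G\subset\mathbb Q^2$ and X-ray data in $k$ rational directions, a solution graph for the sets convex in $G$ with these X-rays can be constructed with $O(N^{2k+11}\log N)$ arithmetic operations.*

All operations, including gcd computations, are on numbers of polynomial bit length. We have not tried to optimise the exponents.

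**Theorem 4.** *It is NP-complete to decide whether some convex lattice set in $\mathbb Z^3$ has given X-rays in two coordinate directions. The same holds for all three coordinate directions.*

### The idea

As in [2, 3, 4], we fix some extreme points and relax the problem to 2SAT. As in [10], we enforce convexity by following the edges of the convex hull along a path in a digraph. The obstacle is that the X-rays can couple an unbounded number of pieces of the boundary. A state must then record an unbounded number of hull edges.

Two new facts remove this obstacle. First, the undetermined points split into angular *sectors* that are copies of one another, so all sectors can be swept in step (Sections 3 and 4). Second, a hull edge determines the solution throughout the angle it subtends. Among the current edges, the one reaching furthest forward and the one reaching furthest back therefore determine all the others, up to a bounded amount of extra data. So only polynomially many states are needed (Section 5).

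## 2. A 2SAT relaxation

Sections 2–5 treat the lattice case and Theorem 3 together, with $k$ fixed. We are given a set $G$ of $N$ rational points. The ambient set $\Lambda$ is either $G$ or $\mathbb Z^2$, and $G\subseteq\Lambda$. A solution is a set $S\subseteq G$ with $S=\Lambda\cap\operatorname{conv}S$ and the prescribed X-rays.

For a convex polygon or segment $Q$ with vertices in $G$, we can test whether $\Lambda\cap Q\subseteq G$. If $\Lambda=\mathbb Z^2$, we count the lattice points of $Q$ by Pick's formula or a gcd, and compare with $|G\cap Q|$.

We may assume $h(\ell)\le|G\cap\ell|$ for all $\ell$. There are $O(N^2)$ candidates for collinear solutions. We test each one and represent each solution found by a separate arc. Until Section 6, "solution" means "non-collinear solution".

We may thus assume that each direction $d$ has at least two lines with $h>0$. The two outermost are its *boundary lines*, and they bound the *strip* of $d$. Let $\Omega$ be the intersection of the $k$ open strips.

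### Frames

A *frame* is a pair $(F,Z)$ of disjoint subsets of $G$ such that:

- $F$ is not collinear and lies in all the closed strips;
- $|F\cap\ell|=h(\ell)$ for every boundary line $\ell$;
- $Z\supseteq G\setminus(F\cup\Omega)$.

A set $S$ *fits* the frame if $F\subseteq S\subseteq G\setminus Z$.

**Lemma 1.** *One can list at most $N^{2k+1}$ frames so that every solution fits exactly one of them.*

*Proof.* On each boundary line $\ell$, choose $h(\ell)$ consecutive points of $G$. Let $F_0$ be the union of these choices, and let $Z_0=G\setminus(F_0\cup\Omega)$. If $F_0$ is not collinear, list $(F_0,Z_0)$. Otherwise let $z_1,z_2,\dots$ be the points of $G\cap\Omega$ off the line spanned by $F_0$, and list all pairs
$$(F_0\cup\{z_i\},\ Z_0\cup\{z_1,\dots,z_{i-1}\}).$$
Discard repetitions and pairs that are not frames.

A solution $S$ meets each line in consecutive points of $G$. It fits exactly the pair with $F_0=S\setminus\Omega$ and, in the second case, with $i$ the least index such that $z_i\in S$. ∎

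Fix a frame and put $K=\operatorname{conv}F$. This polygon has nonempty interior and touches every boundary line. Say that $q$ *covers* $p$ if $p\in\operatorname{conv}(K\cup\{q\})$.

### The formula

Take a variable $x_p\in\{0,1\}$ for each $p\in G$, and impose the following constraints.

1. $x_p=1$ for $p\in G\cap K$, and $x_p=0$ for $p\in Z$.
2. $x_q\le x_p$ whenever $q$ covers $p$.
3. Let $\ell$ be a line parallel to $d\in D$ that meets $G$ and lies in the open strip of $d$. Choose $c_\ell\in(K\cap\ell)\setminus G$. Number the points of $G\cap\ell$ in order as $\dots,p_{-1},p_0,p_1,\dots$, with $c_\ell$ after index $0$ and before index $1$. Variables of nonexistent points are the constant $0$. With $h=h(\ell)$, require
$$x_{p_i}=0\quad(i\le-h\text{ or }i>h),\qquad x_{p_{i-h}}+x_{p_i}=1\quad(1\le i\le h).$$

The pairing in (3) goes back to [2]. A *model* is an assignment satisfying (1)–(3). We identify it with the set $\{p:x_p=1\}$.

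Every model fits the frame and has the prescribed X-rays, by (1) and (3).

Conversely, every solution $S$ fitting the frame is a model. Constraints (1) and (2) are clear. Since $c_\ell\in\operatorname{conv}S$, we have $S\cap\ell=\{p_i:b-h<i\le b\}$ for some $0\le b\le h$, which gives (3).

It remains to select the convex models.

The constraints form a 2SAT formula, so satisfiability is easy to test [1]. Discard the frame if it has no model. Call $p$ *free* if $x_p$ takes both values among the models. The set $U$ of free points can be found with $2N$ satisfiability tests, and $U\subseteq\Omega\setminus K$. If $U=\emptyset$, test the only model directly and, if it is a solution, represent it by a separate arc. So assume $U\ne\emptyset$.

For each $d$, constraint (3) pairs every free point $p$ with another free point $\tau_dp$. Thus $\tau_d$ is an involution of $U$. The points $p$ and $\tau_dp$ lie on one line parallel to $d$, on opposite sides of $K$.

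Call two free points $p,q$ *opposite* if $x_p+x_q=1$ in all models. Call them *comparable* if $x_p\le x_q$ in all models, or $x_q\le x_p$ in all models. We use three facts.

- **(C1)** If $q$ covers $p$, they are comparable.
- **(C2)** Replacing both points of a pair by opposite points preserves comparability and incomparability.
- **(C3)** No free point is comparable with both of two opposite points. In particular, opposite points are incomparable.

The first two are immediate. For (C3), let $q,q'$ be opposite. If $x_p$ is always at most both $x_q$ and $x_{q'}$, or always at least both, then $x_p$ is constant. If $x_q\le x_p\le x_{q'}$ always holds, then $x_q$ is constant, and the remaining case is symmetric.

### Two geometric lemmas

Choose a rational point $o$ in the interior of $K$ that lies on no line through two points of $G$. It suffices to try $O(N^2)$ points on a small parabolic arc in $K$. Order $U$ cyclically by angle around $o$. All rays and cones below have apex $o$.

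**Lemma 2.** *For each $d$, the set $U$ splits into two cyclic intervals, the* sides *of $d$, which $\tau_d$ exchanges. If $p,q$ are incomparable points of one side and $p$ precedes $q$ counterclockwise, then $\tau_dq$ precedes $\tau_dp$ in the other side.*

*Proof.* Pick $f^-,f^+\in F$ on the two boundary lines of $d$. The rays through these points define the sides. A line parallel to $d$ in the open strip crosses the broken line $f^-of^+$ exactly once, at a point of $K$. Hence $\tau_d$ exchanges the sides.

Let $\lambda$ be a nonzero linear form vanishing on $d$. If $p,q$ are incomparable, neither covers the other, so both are vertices of $Q=\operatorname{conv}(K\cup\{p,q\})$. On $Q$, the form $\lambda$ attains its two extremes at $f^-$ and $f^+$.

As we traverse $\partial Q$ counterclockwise, $\lambda$ increases from one of these points to the other and then decreases. Within the open strip it does so strictly. So, for incomparable pairs, the angular order agrees with the order by $\lambda$ on one side and is its reverse on the other. Finally, $\tau_d$ preserves $\lambda$, and it preserves incomparability by (C2). ∎

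**Lemma 3.** *Let $p\neq q$ be free points such that $q$ covers $p$. Every point $z$ in the convex cone spanned by $p$ and $q$ is covered by $q$ or covers $p$.*

*Proof.* Choose $a\in K$ with $p\in[a,q]$. The ray through $z$ meets $[p,q]$ at a point $w$. If $z\in[o,w]$, then $q$ covers $z$. Otherwise $w\in[o,z]$, and $p\in[a,w]\subseteq\operatorname{conv}(K\cup\{z\})$. ∎

## 3. Sectors

The maps $\tau_d$ need not reverse the whole cyclic order of $U$. We show that they nevertheless act exactly as reflections on a suitable partition of it. Related structure appears in the $U$-polygons of [7] and the regular switching components of [9].

**Proposition 4.** *One can compute a partition of $U$ into an even number of cyclic intervals $\Sigma_0,\Sigma_1,\dots$, numbered counterclockwise and called* sectors, *with the following properties. Here the even sectors are ordered counterclockwise and the odd sectors clockwise.*

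*(a) Each $\tau_d$ maps each sector onto a sector of the other parity. The group generated by the $\tau_d$ acts transitively on the sectors.*

*(b) Each $\tau_d$ preserves the order of any two incomparable points in a sector.*

*(c) If $p,q$ are free and $q$ covers $p$, they lie in the same sector. Every point between them in that sector is covered by $q$ or covers $p$.*

Number the free points counterclockwise and periodically as $u_i$, $i\in\mathbb Z$, with period $\nu=|U|$. We call indices opposite or comparable when their points are.

A *reflection about* $c\in\mathbb Z+\frac12$ is an involution $t$ of $\mathbb Z$ such that:

- $t(i)$ is opposite to $i$ for all $i$;
- if $i<j$ are incomparable, then $t(i)>t(j)$;
- $t$ exchanges $\{i<c\}$ and $\{i>c\}$.

Each side of $d$ has $\nu/2$ points. The sides therefore cut $\mathbb Z$ into blocks, at a set $C_d$ of half-integers spaced $\nu/2$ apart. For $c\in C_d$, define $t_{d,c}$ to exchange the $j$th block to the left of $c$ with the $j$th block to its right, for every $j$, by the rule
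$$u_{t_{d,c}(i)}=\tau_du_i .$$
By Lemma 2, this is a reflection about $c$.

**Lemma 5.** *Let $t$ be a reflection about $c$, and let $i<c<j$ with $i,j$ comparable. Then some index strictly between $i$ and $j$ is incomparable with both.*

*Proof.* By (C3), each of $t(i)$ and $t(j)$ is incomparable with both $i$ and $j$. If $i<t(j)$, then $i<t(j)<c<j$. Otherwise $t(j)<i$. Applying $t$ to this incomparable pair gives $t(i)<j$, so $i<c<t(i)<j$. ∎

**Lemma 6.** *Let $t$ and $t'$ be reflections about $c$ and $b$, respectively. Then $t'$ maps $\{i<c\}$ onto $\{i>2b-c\}$, and $t'tt'$ is a reflection about $2b-c$.*

*Proof.* For all $i<c<j$ we have $t'(i)>t'(j)$. This holds by definition if $i,j$ are incomparable. Otherwise it follows by passing through the index given by Lemma 5.

Since $t'$ is a bijection, it therefore maps $\{i<c\}$ onto $\{i>c'\}$ for some half-integer $c'$. It also maps $\{i<b\}$ onto $\{i>b\}$. Counting the indices between $b$ and $c$ gives $c'=2b-c$.

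Consequently the involution $t'tt'$ exchanges $\{i<c'\}$ and $\{i>c'\}$. Each of its three factors sends indices to opposite indices, preserves incomparability, and reverses incomparable pairs. Hence so does $t'tt'$. ∎

*Proof of Proposition 4.* Let $C=\bigcup_dC_d$, and let $g$ be the gcd of the differences between elements of $C$. Put $M=c_0+g\mathbb Z$, where $c_0\in C$. Cut $\mathbb Z$ at the points of $M$. Since $g$ divides $\nu/2$, this partitions $U$ into an even number of cyclic intervals. These are the sectors.

Let $\Gamma$ be the group generated by the $t_{d,c}$. Every element of $\Gamma$ induces on $U$ a product of maps $\tau_d$.

We claim that $\Gamma$ contains a reflection about every point of $M$. The set of centres of reflections in $\Gamma$ contains $C$. By Lemma 6, it is invariant under $x\mapsto2c-x$ for each $c\in C$, and hence under translation by $2g\mathbb Z$. By the definition of $g$, the set $C$ meets both classes of $M$ modulo $2g$. This proves the claim.

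Let $b,c\in M$. By the claim and Lemma 6, a reflection about $b$ maps the interval between $c$ and $c+g$ onto the interval between $2b-c-g$ and $2b-c$. These intervals have different parity. Taking $b=c$ shows that any two adjacent intervals are exchanged by an element of $\Gamma$. This proves (a).

Every sector lies within one side of each direction. So (b) follows from (a) and Lemma 2.

For (c), assume $p\ne q$. The free points in the cone spanned by $p,q$ are $u_i,\dots,u_j$, with $\{u_i,u_j\}=\{p,q\}$. By Lemma 3, each of them is covered by $q$ or covers $p$, so each is comparable with $p$ or $q$. By Lemma 5, no point of $M$ lies between $i$ and $j$. ∎

## 4. Models as chains

Put $y_p=x_p$ in even sectors and $y_p=1-x_p$ in odd sectors. An *orbit* is an orbit in $U$ of the group generated by the $\tau_d$. Write $[p]$ for the orbit of $p$. By Proposition 4(a), every orbit meets every sector, and the equations $x_p+x_{\tau_dp}=1$ say exactly that $y$ is constant on orbits.

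Define a digraph on the orbits. Whenever a free point $q$ covers a free point $p$, they share a sector. Add the arc $[q]\to[p]$ if that sector is even, and $[p]\to[q]$ if it is odd. Constraint (2) for free points then says that the set of orbits with $y=1$ is *closed*: no arc leaves it.

A constraint involving at most one free variable holds automatically once the non-free variables have their constant values. Thus **models correspond bijectively to closed sets of orbits**.

Write $A\Rightarrow B$ if the orbit $B$ is reachable from $A$, allowing $A=B$. A set $\mathcal A$ of orbits *generates* the closed set of all orbits reachable from it. Let $S[\mathcal A]$ be the corresponding model.

Call $A,B$ *independent* if neither reaches the other. In that case, any $p\in A$ and $q\in B$ in a common sector are incomparable, as the models $S[\{A\}]$ and $S[\{B\}]$ show.

Write $A\prec B$ if $A,B$ are independent and, in every sector, all points of $A$ precede all points of $B$.

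**Lemma 7.**

*(a) If $A,B$ are independent, then $A\prec B$ or $B\prec A$.*

*(b) Suppose $B\Rightarrow C$ and $A\not\Rightarrow C$. Then $A\prec B$ implies $A\prec C$, and $B\prec A$ implies $C\prec A$.*

*(c) The relation $\prec$ is transitive.*

*Proof.* (a) For $p\in A$, count the points of $B$ that precede $p$ in its sector. By Proposition 4(a,b), this count is invariant under each $\tau_d$. So it is a constant $\beta$ on $A$. Define the constant $\alpha$ on $B$ symmetrically. The first point of $A\cup B$ in any sector shows that $\beta=0$ or $\alpha=0$. These cases give $A\prec B$ and $B\prec A$, respectively.

(b) Take a path $B=B_0\to\dots\to B_r=C$. No $B_i$ is reachable from $A$, since $C$ is not. No $B_i$ reaches $A$, since $B$ does not. By (a), each $B_i$ lies either before or after $A$.

Suppose one of $B_i,B_{i+1}$ lies before $A$ and the other after. Take the two points responsible for the arc $B_i\to B_{i+1}$. Their sector contains a point of $A$, and that point lies between them. By Proposition 4(c), an arc joins $A$ with $B_i$ or $B_{i+1}$. This contradicts independence.

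(c) Let $A\prec B\prec C$. If $A\Rightarrow C$, then (b) gives $C\prec B$. If $C\Rightarrow A$, then (b) gives $B\prec A$. Both are impossible, so $A,C$ are independent and $A\prec C$. ∎

Let $R$ contain one orbit from each strongly connected component. Every closed set is generated by a unique pairwise independent subset of $R$, namely the representatives of its source components.

Add two symbols $\bot\prec\top$, with $\bot\prec A\prec\top$ for all orbits $A$. They are ignored when generating closed sets. By Lemma 7, models correspond bijectively to *chains*
$$\bot=A_0\prec A_1\prec\dots\prec A_r=\top,\qquad A_1,\dots,A_{r-1}\in R .$$

### Wedges

We now choose rays, all avoiding $G$. First choose one ray in each gap between consecutive sectors. Orient the angular region containing $\Sigma_s$ in the same way as $\Sigma_s$. Call its initial ray $\rho_s(\bot)$ and its final ray $\rho_s(\top)$. Orientations alternate, so each of these rays is initial for both regions it bounds, or final for both.

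For $A\in R$, choose a ray $\rho_s(A)$ inside the region, just before the first point of $A\cap\Sigma_s$. Take it close enough that no point of $G$ lies angularly between the ray and that point.

If $A\prec B$ in $R\cup\{\bot,\top\}$, then $\rho_s(A)$ precedes $\rho_s(B)$. Let $W_s(A,B)$ be the closed wedge between them within the region. For any chain, the wedges $W_s(A_i,A_{i+1})$, over all $s$ and $i$, tile the plane.

**Lemma 8 (locality).** *Let a chain $A_0\prec\dots\prec A_r$ generate the closed set $T$, and let $i<j$. Suppose $\mathcal A\subseteq T$ contains all the orbits among $A_i,\dots,A_j$. Then $S[\mathcal A]$ and $S[T]$ agree in every wedge $W_s(A_i,A_j)$.*

*Proof.* All models agree on non-free points, and $\mathcal A$ generates a subset of $T$. So let $p$ be a free point of the wedge with $[p]\in T$. We must show that $\mathcal A$ reaches $[p]$.

Some orbit $A_l$ of the chain reaches $[p]$. If $i\le l\le j$, we are done.

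If $l>j$, then $A_j\Rightarrow[p]$. Otherwise Lemma 7(b) gives $A_j\prec[p]$, which puts $p$ after $\rho_s(A_j)$.

If $l<i$, then $A_i\Rightarrow[p]$. Otherwise $[p]\prec A_i$, which puts $p$ before $\rho_s(A_i)$. ∎

## 5. Enforcing convexity

### An exact but large graph

A *segment* now means a segment joining two distinct points of $G$.

A *state* is a tuple $(A,(e_s)_s)$, where $A\in R\cup\{\bot,\top\}$ and $e_s$ is a segment crossing $\rho_s(A)$. If two of these rays coincide, their segments must coincide. Start states have $A=\bot$, and end states have $A=\top$.

Consider states $(A,(e_s))$ and $(A',(e'_s))$ with $A\prec A'$. For each $s$, put
$$W_s=W_s(A,A'),\qquad X_s=S[\{A,A'\}]\cap W_s,\qquad Q_s=\operatorname{conv}(K\cup X_s\cup e_s\cup e'_s).$$
There is a *transition* from the first state to the second if, for every $s$:

- **(T1)** $e_s$ and $e'_s$ are edges of $Q_s$, possibly the same edge;
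- **(T2)** $\Lambda\cap Q_s\subseteq G$ and $G\cap Q_s\cap W_s=X_s$.

Its label is $\bigcup_sX_s$.

**Proposition 9.** *The states and transitions form a solution graph for the solutions fitting the frame. On the path of a solution $S$, the segments are the edges of $\operatorname{conv}S$ that cross the respective rays.*

*Proof.* The graph is acyclic because $\prec$ is a strict partial order.

Let $S$ be a solution fitting the frame, and put $P=\operatorname{conv}S$. Take the chain of $S$, and attach to each ray $\rho_s(A_i)$ the edge of $P$ crossing it. For consecutive states, Lemma 8 gives $X_s=S\cap W_s$. Hence $Q_s\subseteq P$, which implies (T2). An edge of $P$ contained in $Q_s$ is an edge of $Q_s$, which gives (T1). So we obtain a path whose labels partition $S$.

Conversely, take a start–end path. Its chain determines a model $S$, and by Lemma 8 the labels partition $S$. Let $P$ be the union of the pieces $Q_s\cap W_s$ over all transitions of the path and all $s$.

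Each $Q_s$ contains $o$ in its interior. Two adjacent wedges use the same segment on their common ray, and the ray crosses this segment at an interior point. So, by (T1), the pieces form a simple polygon whose boundary continues straight across every ray. Inside a wedge, its boundary is that of a convex polygon. Thus $P$ has no reflex angle and is convex.

The vertices of $P$ lie in $G$, and (T2) gives $\Lambda\cap P=S$. Hence $P=\operatorname{conv}S$, and $S$ is a solution.

It remains to show that $S$ determines the path. It determines the chain, so it suffices to show that each segment $e$ on the path is a whole edge of $P$.

Follow $e$ from its ray into an adjacent wedge. There it runs along $\partial P$. If it ends inside the wedge, it ends at a vertex of that wedge's polygon $Q_s$, which is a vertex of $P$. Otherwise it reaches the next ray. Only one edge of $Q_s$ crosses that ray, so by (T1) the segment attached to it is also $e$, and we continue. Thus $e$ lies in $\partial P$ and both its ends are vertices of $P$. ∎

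### Polynomially many transitions suffice

**Proposition 10.** *With $O(N^{10}\log N)$ operations, one can list $O(N^8)$ transitions that include every transition on a start–end path.*

*Proof.* A *description* is a tuple $(A,A',B,B',e,f)$, where $A\prec A'$ and $B\prec B'$ belong to $R\cup\{\bot,\top\}$, and $e,f$ are segments. There are $O(N^8)$ descriptions. Decode each as follows.

1. For every free point $p$ in the cone over $e$, predict $x_p=1$ if $p\in\operatorname{conv}(\{o\}\cup e)$, and $x_p=0$ otherwise. Do the same for $f$. Convert these predictions to values of $y_p$.
2. Let $\mathcal A$ consist of the orbits among $B,B'$, together with every orbit containing a point with a prediction $y_p=1$.
3. Compute
$$P'=\operatorname{conv}\Bigl(K\cup\bigl(S[\mathcal A]\cap\textstyle\bigcup_sW_s(B,B')\bigr)\Bigr).$$
4. Form two states from $A$ and $A'$, using the edges of $P'$ that cross their rays. Keep the pair if it is a transition.

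Consider a start–end path with chain $A_0\prec\dots\prec A_r$, closed set $T$, solution $S$ and hull $P$. Fix $i<r$. We construct a description of its transition from $A_i$ to $A_{i+1}$.

Give each ray $\rho_s(A_j)$ the *level* $j$. Around $o$, the levels read
$$0,1,\dots,r,r-1,\dots,1,0,1,\dots$$
An edge of $P$ crosses consecutive rays, so the levels it crosses form an interval of integers.

Let $\mathcal E$ be the set of edges of $P$ that cross a ray of level $i$ or $i+1$. By Proposition 9, these are the segments of the two states. Let $a$ be the least and $b$ the greatest level crossed by a member of $\mathcal E$. Choose $e\in\mathcal E$ crossing level $a$ and $f\in\mathcal E$ crossing level $b$. Then $e$ crosses every level in $[a,i]$, and $f$ crosses every level in $[i+1,b]$.

Put $a'=\max(a-1,0)$ and $b'=\min(b+1,r)$. Consider the description
$$(A_i,\ A_{i+1},\ A_{a'},\ A_{b'},\ e,\ f).$$

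In the cone over one of its edges, $P$ coincides with the triangle spanned by that edge and $o$. So every prediction in step 1 is correct, and $\mathcal A\subseteq T$.

Let $A_j$ be an orbit of the chain with $a\le j\le b$. One of $e,f$ crosses a ray $\rho_s(A_j)$. The endpoints of this edge lie in $G$, so by the choice of the ray its cone contains the first point of $A_j\cap\Sigma_s$. This point has $y=1$, so $A_j\in\mathcal A$.

Hence $\mathcal A$ contains all the orbits among $A_{a'},\dots,A_{b'}$. By Lemma 8, $S[\mathcal A]$ agrees with $S$ on $\bigcup_sW_s(A_{a'},A_{b'})$. In particular, $P'\subseteq P$.

Each endpoint of an edge in $\mathcal E$ lies in a wedge of the chain's tiling that is bounded by a ray the edge crosses. That ray has level in $[a,b]$, so the wedge lies in $\bigcup_sW_s(A_{a'},A_{b'})$. Thus every edge in $\mathcal E$ lies in $P'$. Since $P'\subseteq P$, it is an edge of $P'$. Step 4 therefore produces exactly the required transition.

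For the running time, computing $S[\mathcal A]$ takes $O(N^2)$ operations. There are at most $N$ sectors. In each, (T1) and (T2) take $O(N\log N)$ operations, using a convex hull computation, point location and Pick's formula. So each description costs $O(N^2\log N)$ operations. Equal states are identified by sorting. ∎

Restrict the graph of Proposition 9 to the listed transitions. This leaves its start–end paths unchanged. Take the disjoint union over the frames of Lemma 1, together with the separate arcs from Section 2.

The preprocessing for each frame costs less than Proposition 10. We therefore obtain a solution graph with
$$O(N^{2k+11}\log N)$$
operations, both for $\Lambda=G$ and for $\Lambda=\mathbb Z^2$. This proves **Theorem 3**.

## 6. Lattice sets and polyominoes

*Proof of Theorem 1.* Suppose first that $k\le7$. Choose two of the directions, and let $G$ be the set of lattice points that lie on a listed line in both. It contains every solution, and its size is at most quadratic in the input size. Apply the algorithm with $\Lambda=\mathbb Z^2$.

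If $k>7$, run the algorithm for seven of the directions. By the theorem of Gardner and Gritzmann quoted in Section 1, it finds at most one set. Check that set against the remaining X-rays. ∎

*Proof of Theorem 2.* Take $G=\{1,\dots,n\}\times\{1,\dots,m\}$. The construction in Lemma 1 gives at most $m^2n^2\cdot mn$ frames. With Proposition 10, this proves the bound for convex lattice sets.

The nonempty rows of a polyomino are consecutive, and so are its nonempty columns. After trimming the grid, we may therefore assume that all row sums $r_y$ and column sums $c_x$ are positive. Solutions represented by separate arcs are checked for connectivity directly. We show that, within a frame, connectivity amounts to containing certain prescribed points.

Column $x$ of a solution $S$ is an interval $[b_x,t_x]$. Here $t_x$ is the floor of the concave upper boundary of $\operatorname{conv}S$, and $b_x$ is the ceiling of its convex lower boundary. The set is disconnected exactly when $t_x<b_{x+1}$ or $t_{x+1}<b_x$ for some $x$. We treat the first kind of break. The second is its mirror image.

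Call $(x,y)$ *balanced* if $1\le x<n$, $1\le y<m$ and $c_1+\dots+c_x=r_1+\dots+r_y$. Put $H_{x,y}=(-\infty,x]\times[y+1,\infty)$. We claim that a break of the first kind exists exactly when $S$ misses $H_{x,y}$ for some balanced pair.

Suppose $t_x<b_{x+1}$. Then $t_x<t_{x+1}$ and $b_x<b_{x+1}$. Convexity gives $t_{x'}\le t_x$ for $x'\le x$, and $b_{x'}\ge b_{x+1}$ for $x'>x$. So $(x,t_x)$ is such a pair. Conversely, for such a pair, the first $x$ columns and the first $y$ rows contain the same points of $S$. Hence $t_x\le y<b_{x+1}$.

Now fix a frame and a balanced pair. There are two cases.

- **$K$ meets $H_{x,y}$.** The upper boundary of $\operatorname{conv}S$ attains its maximum over $[1,x]$ at an integer, and this maximum is at least $y+1$. So every solution fitting the frame meets $H_{x,y}$.
- **$K$ misses $H_{x,y}$.** Then $K$ has a point on the line of column $x$ below height $y+1$. It also has a point in the top row to the right of column $x$. By convexity, $S$ meets $H_{x,y}$ if and only if $(x,y+1)\in S$.

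To prescribe a point, delete the transitions whose wedges contain it but whose label does not. The remaining paths are exactly the connected solutions. ∎

## 7. Hardness in dimension three

In Theorem 4, the X-rays are given as arrays over a box. The problem is in NP, since convexity of a subset of the box can be checked by linear programming. We prove hardness in two steps.

### A colouring problem

Divide $[0,10L]^2$ into $L^2$ closed $10\times10$ *tiles*, with $L$ given in unary. A *pattern* declares some lattice points of the open square $(0,10L)^2$ *solid* and some others *variable*. All remaining lattice points are *void*.

A colouring $\chi$ of the variable points by $\pm1$ is *valid* if, for each tile and each colour, the solid points of the tile together with its variable points of that colour form a convex lattice set.

**Lemma 11.** *It is NP-hard to decide whether a pattern has a valid colouring.*

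*Proof.* Use coordinates $[-5,5]^2$ on a tile. Its east, west, north and south *ports* are $(5,0)$, $(-5,0)$, $(0,5)$ and $(0,-5)$.

We use three kinds of tile. In each, the points outside the diamond $|x|+|y|\le5$ are void, and the points of the diamond are variable except as shown. The last column lists exactly the port colourings that extend to a valid colouring of the tile.

| Tile | Exception | Possible port colourings |
|---|---|---|
| equality | $(0,0),(\pm1,0),(0,\pm1)$ are solid | all four equal |
| crossing | $(0,0)$ is void | north ≠ south, and east ≠ west |
| clause | $(0,-1)$ is void | north ≠ south, and west, south, east not all equal |

In an equality tile, both constant colourings are valid. In any valid colouring, a variable point in the convex hull of the solid points and a variable point $q$ has the colour of $q$. Now $(2,0)$ lies between $(1,0)$ and $(5,0)$, and also between $(0,-1)$ and $(4,1)$. Moreover, $(1,1)$ lies between $(0,1)$ and $(4,1)$. So
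$$\chi(5,0)=\chi(2,0)=\chi(4,1)=\chi(1,1).$$
By symmetry, all four ports have the same colour.

In the other two tiles, the stated conditions are necessary, because otherwise the void point lies in the convex hull of one colour class. For sufficiency, colour the diamond by the two sides of a line of irrational slope $\mu$ through the void point. Such a colouring is valid. For a crossing tile, the choices $\mu<0$ and $\mu>0$ give all listed port colourings, up to exchanging colours. For a clause tile, use $\mu<-1/5$, $|\mu|<1/5$ and $\mu>1/5$.

We reduce from not-all-equal 3SAT with three distinct variables per clause, which is NP-complete [11]. Build a rectangular block of tiles from the bottom up, with one column for each variable $\xi_j\in\{\pm1\}$. The bottom port of column $j$ represents $\xi_j$. Each tile either preserves or negates the colour from south to north. So every north or south port in that column has colour $\pm\xi_j$, with a known sign.

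We use two kinds of row.

- A *sign row* for $j$ has an equality tile in column $j$ and crossing tiles elsewhere. It imposes no condition on the variables, and it changes the sign of column $j$ relative to all other columns.
- A *clause row* for $j_1<j_2<j_3$ has equality tiles in columns $j_1$ and $j_3$, a clause tile in column $j_2$, and crossing tiles elsewhere. Its only condition is that $\pm\xi_{j_1},\pm\xi_{j_2},\pm\xi_{j_3}$, with known signs, are not all equal.

At most two sign rows before a clause row make its signs those of the given clause, up to an irrelevant overall negation.

Finally, surround the block with a ring of tiles whose remaining points are void. Each of these tiles contains at most one non-void point and imposes no condition. The pattern has a valid colouring exactly when the formula is satisfiable. ∎

### Lifting a pattern to a polytope

Given a pattern, define
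$$a(t)=\sum_{j=0}^{L}\max(0,|t|-10j),\qquad \kappa=2a(10L)+1,$$
$$\varphi(x,y,z)=a(x)+a(y)+|z|-\kappa .$$
The function $a$ is even, convex and strictly increasing in $|t|$. The polytope $\mathcal P=\{\varphi\le0\}$ lies in $[-\kappa,\kappa]^3$, where $\kappa=O(L^2)$. Let $I$ and $E$ be the sets of lattice points with $\varphi<0$ and $\varphi=0$, respectively.

A point $(x,y)$ of the open square has eight *lifts*
$$\bigl(\varepsilon_1x,\ \varepsilon_2y,\ \varepsilon_3(\kappa-a(x)-a(y))\bigr),\qquad \varepsilon_i=\pm1 .$$
The *sign* of a lift is $\varepsilon_1\varepsilon_2\varepsilon_3$.

Each tile is a maximal region on which $a(x)+a(y)$ is affine, and the coefficients there are integers. So each choice of the $\varepsilon_i$ maps each tile affinely onto a facet of $\mathcal P$, bijectively on lattice points. These *tile facets* are the only facets containing lifts of points of the open square.

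For any colouring $\chi$, let $S_\chi$ consist of:

- all of $I$;
- all eight lifts of each solid point;
- the four lifts of sign $\chi(v)$ of each variable point $v$.

An axis-parallel line contains either no lift of $v$ or two lifts of opposite signs. So the three coordinate X-rays of $S_\chi$ do not depend on $\chi$. They can be computed in polynomial time. Our instance consists of the first two of them, or of all three.

**A valid colouring gives a solution.** Suppose $\chi$ is valid, and let $p$ be a lattice point of $\operatorname{conv}S_\chi$. If $p\in I$, then $p\in S_\chi$. Otherwise $p$ lies on a facet $\Phi$ of $\mathcal P$, and $p\in\operatorname{conv}(S_\chi\cap\Phi)$. Then $\Phi$ contains a lift, so it is a tile facet. Validity gives $p\in S_\chi$. Hence $S_\chi$ is convex.

**A solution gives a valid colouring.** Let $S$ be a convex lattice set with the prescribed X-rays parallel to the $x$- and $y$-axes. We use the additivity argument of [6].

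These two X-rays determine $\sum_{p\in S}\varphi(p)$. The first determines the sum of $a(y)+|z|-\kappa$, and the second determines the sum of $a(x)$. The total is therefore the same as for $S_\chi$, namely $\sum_{p\in I}\varphi(p)$. This is the minimum over all finite subsets of $\mathbb Z^3$, and attaining it forces
$$I\subseteq S\subseteq I\cup E .$$
So $S\cap E$ has the same two X-rays as $S_\chi\cap E$.

The line parallel to the $x$-axis through $(x,y,z)\in E$ meets $E$ only in $(\pm x,y,z)$. The analogous statement holds for the $y$-axis. Hence $S\cap E$ contains all lifts of solid points, and otherwise only lifts of variable points.

The four lifts with $z>0$ of a variable point $v$ form a rectangle, and $S$ contains exactly one end of each of its sides. So among these four, $S$ contains exactly the two lifts of one sign. Call that sign $\chi'(v)$.

The intersection of $S$ with each facet is a convex lattice set, and each tile has facets of both signs in the half-space $z>0$. Therefore $\chi'$ is valid. Together with Lemma 11, this proves **Theorem 4**. ∎
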